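# The size Ramsey formula for star forests fails in four colours and holds for large stars

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burr, Erdős, Faudree, Rousseau and Schelp conjectured a formula for the size Ramsey number of two star forests. Davoodi, Javadi, Kamranian and Raeisi conjectured that it holds for any number $q$ of colours. We disprove the multicolour conjecture for every $q\ge4$. For $q\ge30$ it fails even when all the forests are equal. In the other direction, we prove the formula whenever every star has at least $q$ edges, and whenever the average star has at least $3q-1$ edges.

## 1. Introduction

Graphs are finite and simple. We write $G\to(F_1,\dots,F_q)$ if every $q$-colouring of $E(G)$ contains a copy of $F_c$ in colour $c$ for some $c$. The *size Ramsey number* $\hat r(F_1,\dots,F_q)$ is the least number of edges of such a graph $G$.

Throughout, the $F_c$ are star forests:
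$$F_c=K_{1,a_{c,1}}\sqcup\dots\sqcup K_{1,a_{c,s_c}},\qquad a_{c,1}\ge\dots\ge a_{c,s_c}\ge1 .$$
Put $p=1+\sum_c(s_c-1)$. For $1\le j\le p$ define
$$\ell_j=1+\max\Big\{\sum_c(a_{c,i_c}-1):\ \sum_c(i_c-1)=j-1\Big\},\qquad \Lambda=\sum_{j=1}^p\ell_j .$$

Then $\hat r\le\Lambda$. To see this, examine the stars of a coloured $K_{1,\ell_1}\sqcup\dots\sqcup K_{1,\ell_p}$ in order. By the pigeonhole principle, each supplies the largest star still missing from some $F_c$, in colour $c$. After at most $p$ steps some forest is complete.

**Conjecture** (Davoodi, Javadi, Kamranian and Raeisi [4, Conjecture 2]). For all star forests, $\hat r(F_1,\dots,F_q)=\Lambda$.

### Previous results

The case $q=2$ is the 1978 conjecture of Burr, Erdős, Faudree, Rousseau and Schelp [2], also known as Erdős Problem #561. They proved it for *uniform* forests, in which all stars have the same size. Further cases are due to Győri and Schelp [6], Davoodi et al. [4] and You [10]. A full proof for $q=2$ was recently reported by Jiang et al. [8, Supplementary Note 9]. We do not use it.

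For general $q$, Zhang [11] proved the formula for uniform forests, and Fu, Luo and Ni [5] determined the extremal graphs in that case. Davoodi et al. [4] note that their methods also cover the following families:

- all stars have an odd number of edges;
- all forests but one are matchings;
- all forests but one are single stars;
- all forests but one are uniform with odd stars, and the largest star of the remaining forest is odd.

### New results

Let $T_b=K_{1,2}\sqcup bK_2$.

**Theorem 1.** Let $q\ge4$, $k=q-1$ and $1\le b\le k/3$. For $F_1=T_b$, $F_2=T_k$ and $F_3=\dots=F_q=2K_2$,
$$\hat r(F_1,\dots,F_q)=5k,\qquad\text{whereas}\qquad\Lambda=5k+b .$$

So the conjecture is false for every $q\ge4$. The smallest instance is $3C_5\to(T_1,T_3,2K_2,2K_2)$, with 15 edges instead of the predicted 16. Taking $k=3b$ gives arbitrarily large examples with $\hat r=\frac{15}{16}\Lambda$.

The conjecture also fails when the same forest is used in every colour.

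**Theorem 2.** Let $q\ge30$ and $F_1=\dots=F_q=T_2$. Then $\Lambda=(q+1)^2$, but
$$\hat r(F_1,\dots,F_q)\le(q+1)^2-\lfloor q/2\rfloor+14<\Lambda .$$

For large stars the formula is true, with no assumption on parity or uniformity.

**Theorem 3.** We have $\hat r(F_1,\dots,F_q)=\Lambda$ under either of the following conditions.

1. Every star of every disconnected $F_c$ has at least $h$ edges, where $h\le q$ is the number of disconnected forests.
2. For some $c$, we have $\sum_i\max(a_{c,i}-q+1,\,0)\ge2(p-1)$.

Condition 1 holds if every star has at least $q$ edges. Condition 2 holds if the stars of all the forests together have at least $3q-1$ edges on average, since its left sides then add up to at least $2q\sum_c s_c$. It also holds if one star has at least $2p+q-3$ edges. Hence, for fixed $s_1,\dots,s_q$, the formula has only finitely many exceptions.

### Method

Henning and Yeo [7] obtain sharp linear inequalities between the matching number and the size of a bounded-degree graph. They take a Tutte–Berge set and account separately for each component outside it. Their exceptional graphs are regular of odd order.

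We apply this accounting to colourings. Colour $c$ can afford $s_c-1$ disjoint stars. A vertex of the Tutte–Berge set uses one unit of this budget, and a component $B$ uses $\lfloor|B|/2\rfloor$ units. However, a component is this cheap only if a single colour pays for all of it. The counterexamples exploit this using the odd regular graphs $C_5$ and $K_{2t+1}$. Theorem 3 holds because a colour with large stars can absorb the components that do not fit.

## 2. Preliminaries

We write $e(H)$, $\Delta(H)$ and $\nu(H)$ for the size, maximum degree and matching number of $H$. We use two classical theorems.

**Tutte–Berge formula** [1]. Every graph $H$ has a vertex set $A$ such that
$$\nu(H)=|A|+\sum_B\lfloor|B|/2\rfloor, \tag{1}$$
where $B$ runs over the components of $H-A$.

**Petersen's theorem** [9]. The edges of a graph of maximum degree at most $2t$ can be partitioned into $t$ subgraphs of maximum degree at most 2.

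For $d\ge0$, let $L_d$ be the number of indices $j$ with $\ell_j>d$. Then $L_d\le p$ and
$$\Lambda=\sum_{d\ge0}L_d .$$
The sequence $(\ell_j)$ is non-increasing. So if $L_d>0$, then $L_d-1$ is the maximum of $\sum_c(i_c-1)$ over all indices $i_c$ and integers $r_c$ satisfying
$$0\le r_c<a_{c,i_c},\qquad \sum_c r_c=d .$$
We call a maximizing choice $(i_c,r_c)_c$ a *witness* for $d$.

To *distribute* a vertex set $X$ means to give each vertex of $X$ a colour, and then to give each edge meeting $X$ the colour of one of its ends in $X$. If $x_c$ vertices receive colour $c$, then at most $x_c$ disjoint stars of colour $c$ meet $X$. This yields the standard vertex-deletion bound (compare [2, 4]).

**Lemma 4.** Let $G\to(F_1,\dots,F_q)$, and let $(i_c,r_c)_c$ be a witness for $d$. If $G-X$ has an edge-colouring in which each colour $c$ has maximum degree at most $r_c$, then $|X|\ge L_d$.

*Proof.* Otherwise, distribute $X$ so that colour $c$ receives at most $i_c-1$ vertices. Every $K_{1,a_{c,i_c}}$ of colour $c$ meets $X$, so there are no $i_c$ disjoint copies of it. Hence there is no $F_c$ in colour $c$, for any $c$. ∎

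**Lemma 5.** If $H$ contains no $T_b$, then one of the following holds:

- $E(H)$ is a matching;
- $\nu(H)\le b$;
- $\nu(H)=b+1$, and a maximum matching covers all non-isolated vertices.

*Proof.* Let $M$ be a maximum matching, and suppose $|M|\ge b+1$. Any edge $f\notin M$ meets an edge of $M$ and forms a $K_{1,2}$ with it. This extends to $T_b$ using other edges of $M$, unless $f$ meets two edges of $M$ and $|M|=b+1$. ∎

## 3. Proof of Theorem 1

There are $k-1$ colours with forest $2K_2$. The nonzero values of $L_d$ are:

- $L_0=2k+b$;
- $L_1=2k$, with a witness having $r=(1,0,0,\dots,0)$;
- $L_2=k$, with a witness having $r=(1,1,0,\dots,0)$.

Thus $\Lambda=5k+b$.

### Upper bound

We show that $kC_5\to(F_1,\dots,F_q)$. Suppose that a colouring of $kC_5$ has no $F_c$ in colour $c$ for any $c$. Let $\nu_c$ be the matching number of colour $c$. For $c\ge3$ we have $\nu_c\le1$, so colour $c$ appears on at most one pentagon.

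*Case 1: one of the colours 1 and 2 forms a matching $M$.* Let $c$ be the other of these two colours. Deleting a matching from $C_5$ always leaves a copy of $K_{1,2}\sqcup K_2$. Some pentagon has none of the colours $3,\dots,q$, so it contains $K_{1,2}\sqcup K_2$ in colour $c$.

The other pentagons contain $2(k-1)$ disjoint edges outside $M$. At most $k-1$ of these have colours $3,\dots,q$, so at least $k-1$ have colour $c$. Thus colour $c$ contains $T_k\supseteq F_c$, a contradiction.

*Case 2: neither colour 1 nor colour 2 forms a matching.* Let $m_c$ be the number of pentagons entirely of colour $c$. A monochromatic pentagon contributes 2 to $\sum_c\nu_c$. Any other pentagon contributes at least 3, because each colour forms disjoint paths on it, and a path $P$ has at most $2\nu(P)$ edges. Hence
$$\sum_c(\nu_c+m_c)\ge3k. \tag{2}$$

By Lemma 5, either $\nu_1\le b$ and $m_1\le\lfloor b/2\rfloor$, or $\nu_1=b+1$ and $m_1=0$. In both cases
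$$\nu_1+m_1\le\lceil3b/2\rceil\le\lceil k/2\rceil .$$
In the same way, $\nu_2+m_2\le k+\lfloor k/2\rfloor$. For $c\ge3$ we have $\nu_c+m_c\le1$. The total is at most $3k-1$, contradicting (2).

### Lower bound

Let $G\to(F_1,\dots,F_q)$. Repeatedly delete a vertex of current degree at least 3, until the remaining graph $H=G-X$ has maximum degree at most 2. Then $e(G)\ge3|X|+e(H)$. Let $z$ be the number of odd cycles of $H$.

Deleting one vertex from each odd cycle leaves a union of two matchings. Lemma 4 with $d=2$ gives $|X|+z\ge k$.

A path or cycle with $m$ edges becomes a matching after at most $\lfloor m/2\rfloor$ deletions of vertices of degree 2. Lemma 4 with $d=1$ gives $|X|+(e(H)-z)/2\ge2k$.

Adding the first inequality to twice the second gives $3|X|+e(H)\ge5k$. ∎

## 4. Proof of Theorem 2

Here $L_d=2(q-d)+1$ for $0\le d\le q$, and $L_d=0$ for $d>q$. So $\Lambda=(q+1)^2$.

We use three kinds of *pieces*, each with a price:

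- a *star piece* is a star of any size, and has price 1;
- a *small piece* is a connected graph on at most 4 vertices, and has price 1;
- a *large piece* is a connected graph on at most 6 vertices, and has price 2.

**Lemma 6.** If $H$ contains no $T_2$ and $E(H)$ is not a matching, then $E(H)$ can be covered by pieces of $H$ of total price at most 2.

*Proof.* If $\nu(H)\le2$, apply (1). Take a star piece at each vertex of $A$, and a small or large piece for each nontrivial component of $H-A$. Otherwise, by Lemma 5, the nontrivial components of $H$ have order 6, or orders 4 and 2. ∎

Define
$$g_d=\begin{cases}3&d=0,\\ 2&d=1,\\ 1&2\le d\le6,\\ -1&d\ge10\text{ and }d\text{ even},\\ 0&\text{otherwise.}\end{cases}$$

**Lemma 7.** If $E(K_n)$ is covered by $d$ matchings and some pieces, then the pieces have total price at least $n-1-d-g_d$.

*Proof.* Delete the centres of the star pieces, leaving $K_N$. Suppose there are $x$ large and $y$ small pieces. Put
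$$u=2x+y,\qquad g=N-1-d-u .$$
The total price is at least $n-N+u=n-1-d-g$, so it suffices to prove $g\le g_d$. Suppose instead that $g>g_d$. In particular, $g\ge0$.

If $u=0$, then $d$ matchings cover $K_{d+1+g}$. This forces $g=0$, so $g_d=-1$ and $d\ge10$ is even. But then the matchings cover at most $d^2/2<\binom{d+1}2$ edges, a contradiction.

So $u\ge1$. Each vertex of $K_N$ is incident with at least $N-1-d=u+g$ edges of small or large pieces. Summing degrees gives
$$N(u+g)\le30x+12y=15u-3y. \tag{3}$$
The assumption $g>g_d$ leaves three cases.

*Case 1: $d\le6$.* Then $g\ge2$ and $d+g\ge4$, so $N\ge u+5$.

- If $x=0$, then (3) gives $(u+5)(u+2)\le12u$. This says $u^2-5u+10\le0$, which is impossible.
- If $x\ge1$ and $u\le3$, then $x=1$, $y\le1$ and $N\ge7$. A vertex outside the large piece is incident with at most $3<u+g$ edges of small or large pieces, a contradiction.
- If $u\ge4$, then $u+g\ge6$, so every vertex of $K_N$ lies in at least two small or large pieces. Hence $2(u+5)\le6x+4y=3u+y$, that is, $y\ge10-u$. Now (3) gives $(u+5)(u+2)\le18u-30$. This says $u^2-11u+40\le0$, which is impossible.

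*Case 2: $d\ge7$ and $g\ge1$.* Then (3) gives $(u+9)(u+1)\le15u$. This says $u^2-5u+9\le0$, which is impossible.

*Case 3: $d\ge10$ and $g=0$.* Every vertex of $K_N$ lies in a small or large piece, so
$$u+11\le N\le3u+y\le4u .$$
Thus $u\ge4$. By (3), $N\le15$, with equality only if $y=0$. So $u=4$, $N=15$ and $y=0$, contradicting $N\le3u+y$. ∎

### The construction

Let $n=2\lfloor q/2\rfloor+1$. Put $t_d=n-1-d-g_d$ for $0\le d<n$, and $t_d=0$ for $d\ge n$. Define
$$S_d=2(q-d)+1-t_d\qquad(0\le d\le q).$$
We have $t_{n-1}=1$, and $t_d-t_{d+1}\le2$ for all $d$. Therefore $S_0\ge\dots\ge S_q\ge0$. So there is a star forest $S$ with exactly $S_d$ stars of more than $d$ edges for each $0\le d\le q$, and no star of more than $q+1$ edges.

Let $G=K_n\sqcup S$. Then
$$e(G)=\binom n2+\sum_{d=0}^qS_d=(q+1)^2+\sum_{d=0}^{n-1}g_d=(q+1)^2+10-\big(\lfloor q/2\rfloor-4\big),$$
which is the claimed number of edges.

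Suppose that $G$ has a $q$-colouring with no monochromatic $T_2$. Let $d$ be the number of colour classes that are matchings, possibly empty. By Lemma 6, the other classes are covered by pieces of total price at most $2(q-d)$.

Each piece lies in one component of $G$. Each star of $S$ with more than $d$ edges must contain a piece. By Lemma 7, the pieces in $K_n$ have total price at least $t_d$. So the total price is at least $S_d+t_d=2(q-d)+1$, a contradiction. ∎

## 5. Proof of Theorem 3

### A linear inequality for the matching number

For $d\ge1$, call a graph *$d$-good* if its maximum degree is at most $d$ and some matching covers all its vertices of degree $d$. Let $\rho_d(H)$ be the least number of vertices whose deletion makes $H$ $d$-good.

**Lemma 8.** Every graph $H$ satisfies
$$\nu(H)+\sum_{d\ge1}\rho_d(H)\le e(H).$$

*Proof.* We use induction on $e(H)$, the case $e(H)=0$ being trivial. Let $D=\Delta(H)\ge1$, and let $M$ be a maximum matching. The only terms on the left that can be nonzero are the $D+1$ terms $\nu,\rho_1,\dots,\rho_D$. Deleting a vertex decreases each of them by at most 1.

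If $M$ covers all vertices of degree $D$, then $\rho_D(H)=0$. In this case let $v$ be any vertex of degree $D$. Otherwise, let $v$ be a vertex of degree $D$ missed by $M$, so that $\nu(H-v)=\nu(H)$.

In both cases, deleting $v$ decreases the left side by at most $D$ and the right side by exactly $D$. ∎

Now fix a graph $G\to(F_1,\dots,F_q)$. Let $G_0=G$, and obtain $G_{j+1}$ from $G_j$ by deleting the edges of a maximum matching $M_j$. Matchings are deleted in [4] to shrink a single star. Here we use them to correct parities.

**Proposition 9.** We have
$$e(G)\ge\sum_{d=0}^{q-1}\nu(G_d)+\sum_{d\ge q}L_d .$$

*Proof.* Put $H=G_{q-1}$, so that $e(G)=e(H)+\sum_{d=0}^{q-2}\nu(G_d)$. By Lemma 8, it suffices to show that $\rho_{d-q+1}(H)\ge L_d$ whenever $d\ge q$ and $L_d>0$.

Take a witness $(i_c,r_c)_c$ for $d$. Starting from the vector $(r_c)$, do the following $q-1$ times: subtract 1 from an odd entry if there is one, and otherwise from any positive entry. The number of odd entries starts at $q$ or less, falls by one at each step until it reaches 0, and then alternates between 1 and 0. So the resulting vector $(r'_c)$ has at most one odd entry. Its sum is $d'=d-q+1$.

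Choose $X$ of size $\rho_{d'}(H)$ such that $H-X$ is $d'$-good. Then $H-X$ has a colouring in which each colour $c$ has maximum degree at most $r'_c$:

- If all $r'_c$ are even, this follows from Petersen's theorem.
- If one $r'_c$ is odd, give colour $c$ to a matching covering the vertices of degree $d'$, and apply Petersen's theorem to the remaining edges.

Finally, share out the matchings $M_0,\dots,M_{q-2}$ so that colour $c$ receives $r_c-r'_c$ of them. This colours $G-X$ with maximum degree at most $r_c$ in colour $c$. By Lemma 4, $|X|\ge L_d$. ∎

It remains to prove, under either condition of Theorem 3, that
$$\nu(G_d)\ge L_d\qquad(0\le d\le q-1). \tag{4}$$

### Colouring from a Tutte–Berge set

Given a graph $H$, fix a set $A$ as in (1). Call the nontrivial components of $H-A$ the *parts* of $H$. The *weight* of a part $B$ is $\lfloor|B|/2\rfloor$, which bounds the number of disjoint stars in $B$. The next lemma adapts the extremal colouring of Cockayne and Lorimer [3].

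**Lemma 10.** Let $F'_1,\dots,F'_q$ be star forests with $n_1,\dots,n_q\ge1$ stars, and let $\nu(H)\le\sum_c(n_c-1)$. Suppose that some parts of $H$ have been assigned colours, with colour $c$ receiving total weight $n_c-1-b_c$, where $b_c\ge0$. Let there be $m$ unassigned parts, of total weight $w$.

If, for some $c$, the $b_c+1$ smallest stars of $F'_c$ have at least $w+m$ edges in total, then $H\not\to(F'_1,\dots,F'_q)$.

*Proof.* By (1), $|A|+w\le\sum_jb_j$. Give all edges of each assigned part the colour of that part.

Suppose first that $w\le b_c$. Give all remaining parts colour $c$. Distribute $A$, giving at most $b_c-w$ vertices to colour $c$ and at most $b_j$ to each colour $j\ne c$. Then no colour $j$ contains $n_j$ disjoint stars.

Now suppose that $w>b_c$. Let $U$ be the union of the unassigned parts, so $2w\le|U|\le2w+m$. Choose $Y\subseteq U$ with $|Y|=w-b_c$. Then $|A\cup Y|\le\sum_{j\ne c}b_j$. Distribute $A\cup Y$ among the colours $j\ne c$, giving at most $b_j$ vertices to colour $j$. Give colour $c$ to all edges inside $U\setminus Y$.

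Again, no colour $j\ne c$ contains $n_j$ disjoint stars. A copy of $F'_c$ in colour $c$ would have at most $n_c-1-b_c$ stars in the assigned parts, and so at least $b_c+1$ stars in $U\setminus Y$. These stars need at least $(w+m)+(b_c+1)$ vertices. But $|U\setminus Y|\le w+m+b_c$. ∎

### Proof of (4)

For a star forest $F$, let $F^{(r)}$ be obtained by removing $r$ leaves from each star, discarding the stars with at most $r$ edges. If $0\le r_c<a_{c,1}$ and $\sum_cr_c=d$, then
$$G_d\to\big(F_1^{(r_1)},\dots,F_q^{(r_q)}\big). \tag{5}$$
Indeed, extend any colouring of $G_d$ to $G$ by giving colour $c$ to $r_c$ of the $d$ deleted matchings. Some $F_c$ appears in colour $c$, and each of its stars has at most $r_c$ edges outside $G_d$.

*Condition 1.* Discarding a colour with $F_c=K_2$ changes neither $\hat r$ nor $\Lambda$, and the theorem is trivial if all forests are $K_2$. So assume that no forest is $K_2$.

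Let $H=G_{q-1}$. Since $\nu(G_d)\ge\nu(H)$ for $d\le q-1$, and $L_d\le p$, it suffices to show $\nu(H)\ge p$. Suppose instead that $\nu(H)\le\sum_c(s_c-1)$.

Assign colours to parts of $H$ for as long as possible, keeping the total weight of each colour $j$ at most $s_j-1$. Define $b_j,m,w$ as in Lemma 10, with $n_j=s_j$. Note that $b_j=0$ when $F_j$ is connected. Choose $c$ with $b_c$ maximum, taking $F_c$ disconnected if $h\ge1$.

By (1), $w\le\sum_jb_j\le hb_c$. Every unassigned part has weight greater than $b_c$, so $m\le h$. Hence
$$w+m\le h(b_c+1).$$
By Condition 1, any $b_c+1$ stars of $F_c$ have at least this many edges.

Every star of every other forest $F_j$ has at least two edges. If $F_j$ is connected, this is because $F_j\ne K_2$. If it is disconnected, it is because then $h\ge2$. Put $F'_c=F_c$, and $F'_j=F_j^{(1)}$ for $j\ne c$. Each $F'_j$ still has $s_j$ stars. Lemma 10 gives $H\not\to(F'_1,\dots,F'_q)$, contradicting (5).

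*Condition 2.* Let $c$ be the colour in the condition. Let $d\le q-1$ with $L_d>0$, and take a witness $(i_j,r_j)_j$ for $d$. The forest $F'_j=F_j^{(r_j)}$ has $n_j\ge i_j$ stars. Since $r_c\le q-1$, we have $e(F'_c)\ge2(p-1)$.

Suppose that $\nu(G_d)\le L_d-1$. Then $\nu(G_d)\le\sum_j(n_j-1)$. Apply Lemma 10 to $G_d$ with no parts assigned, so that $b_c+1=n_c$. Its hypothesis holds because
$$w+m\le2w\le2(p-1)\le e(F'_c).$$
Its conclusion contradicts (5).

This proves (4). Proposition 9 now gives $e(G)\ge\sum_{d\ge0}L_d=\Lambda$, which proves Theorem 3. ∎

## 6. What remains open

We do not decide the case $q=3$. By Theorem 3, a three-colour counterexample would have to contain a star with at most two edges, and its average star would have fewer than eight edges.

All our counterexamples use single-edge stars. We do not know whether the formula holds for every $q$ when all stars have at least two edges.
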